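\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ind}{\mathop{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}\nolimits}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ksh}{\kappa_{\mathrm{shred}}}
\newcommand{\cat}{{}^{\frown}}

\title{Exact saturation without square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an NTP$_2$ theory $T$ with the independence property has an exactly $\mu$-saturated model whenever $\mu$ is singular, $\mu^{|T|}=\mu$ and $2^\mu=\mu^+$. Under GCH this answers a question of Kaplan, Ramsey and Shelah, without the square principle assumed there. For simple theories we obtain such a model at every $\mu>|T|$, in ZFC. We also remove square from the theorem on unshreddable theories in two further cases.
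\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether a model can be saturated up to a given cardinal, and no further, depends on the combinatorics of its definable sets. A theory $T$ has \emph{exact saturation} at $\mu$ if some model of $T$ is $\mu$-saturated but not $\mu^+$-saturated. This always holds at regular $\mu>|T|$ \cite[Theorem 2.4, Fact 2.5]{KSS}. At singular $\mu$ it fails for dense linear orders and for Peano arithmetic \cite[Sections 1 and 5]{KRS}, while stable theories have exact saturation at every $\mu>|T|$ \cite[Theorem 2.4]{KSS}.

Beyond stability, the general results have come with set-theoretic hypotheses. Let $\mu>|T|$ be singular with $2^\mu=\mu^+$. Kaplan, Shelah and Simon showed that an NIP theory has exact saturation at $\mu$ just in case it is not distal, and that a simple theory has it if $\cf(\mu)>|T|$ and $\square_\mu$ holds \cite[Theorems 4.10 and 3.3]{KSS}. Kaplan, Ramsey and Shelah extended the second result to unshreddable theories with the independence property, assuming $\cf(\mu)\geq\ksh(T)$ and $\square_\mu$ \cite[Theorem 3.9]{KRS}. They found an NTP$_2$ theory which is not unshreddable, and asked whether the conclusion holds for all NTP$_2$ theories with the independence property when $\cf(\mu)>|T|$, $2^\mu=\mu^+$ and $\square_\mu$ \cite[Question 3.10]{KRS}. The sequel \cite{KRS2} treats pseudo-elementary classes of models of stable and simple theories, again with set-theoretic hypotheses in the unstable case.

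Our main result, Theorem \ref{main}, is that every NTP$_2$ theory with the independence property has exact saturation at every singular $\mu$ with $\mu^{|T|}=\mu$ and $2^\mu=\mu^+$. Square is not needed, and under GCH the only requirement is $\cf(\mu)>|T|$. At these cardinals, therefore, the distal theories are the only NTP$_2$ theories without exact saturation. As in \cite{KSS,KRS}, we omit an alternating type over an indiscernible sequence. In those papers, square serves to filter each stage of the construction by an increasing chain of small sets, each leaving part of the sequence indiscernible. We use no such chain. Each set of size $|T|$ is assigned its own pairs from the sequence, and we keep the two members of a pair conjugate over that set whenever this is consistent. If it were inconsistent too often, we would find disjoint definable sets that are deeply nested along the sequence. Section 2 shows that NTP$_2$ forbids this, and Section 3 carries out the construction.

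In Section 4, we prove in ZFC that a simple theory has exact saturation at \emph{every} $\mu>|T|$ (Theorem \ref{simple}). So for simple theories all three hypotheses of \cite[Theorem 3.9]{KRS} can be dropped: square, $2^\mu=\mu^+$, and the bound on the cofinality. The proof uses the maximal forking extensions of \cite{KSS} and a construction by nonforking extensions in the style of \cite{Sh}. The idea of realizing a type along a whole orbit by means of a Ramsey property is related to work of Malliaris and Shelah \cite{MS}.

In Section 5, we return to arbitrary unshreddable theories with the independence property. Keeping $2^\mu=\mu^+$, we remove square when $\ksh(T)=\aleph_0$, and also when $\mu=\aleph_\mu=\mu^{<\ksh(T)}$. These results stop short of a ZFC theorem for all unshreddable or all NTP$_2$ theories, and we end by saying what remains open.

\section{Words}

\subsection{Basic definitions}

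Throughout, $T$ is a complete $L$-theory with infinite models and $\M$ is its monster model. Variables and parameters may be finite tuples. We use NTP$_2$ only in the following form: there are no formula $\phi(x;y)$ and array $(b_{j,k})_{j,k<\omega}$ such that $\phi(x;b_{j,k})\wedge\phi(x;b_{j,l})$ is inconsistent whenever $k\neq l$, while $\{\phi(x;b_{j,f(j)}):j<\omega\}$ is consistent for every $f:\omega\to\omega$.

\begin{defn}
Fix a formula $\pi(y;z)$ and an infinite indiscernible sequence $\overline w=\langle w_t:t\in I\rangle$.
\begin{enumerate}
\item A \emph{word} is a finite sequence of natural numbers, called \emph{letters}. It is \emph{non-crossing} if it has no subsequence $klkl$ with $k\neq l$.
\item We say $\pi$ \emph{spells} the word $u=u_0\dots u_{N-1}$ along $\overline w$ if there are $t_0<\dots<t_{N-1}$ in $I$ and tuples $c_k$, one for each letter $k$ of $u$, such that the sets $\pi(\M;c_k)$ are pairwise disjoint and $\models\pi(w_{t_i};c_{u_i})$ for all $i<N$.
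\item Given $n<\omega$, call the letters below $n$ \emph{low} and the others \emph{high}. Let $u^{[m]}$ be the concatenation of $m$ copies of $u$, with the high letters renamed so that no two copies share a high letter. We say $u$ is \emph{$n$-repeatable} if $\pi$ spells $u^{[m]}$ for every $m$.
\end{enumerate}
\end{defn}

By indiscernibility, a word which can be spelled on one increasing tuple can be spelled on any other. In particular, we may assume in this section that $I=\Q$.

\subsection{Words and NTP$_2$}

The first lemma is an array argument of a kind familiar from \cite{Ch,BC}. A \emph{shuffle} of two words is a word obtained by interleaving them, keeping the order of each.

\begin{lem}\label{shuffle}
Suppose $T$ is NTP$_2$, $s$ is a word in letters $<n$, and $v$ is a word in letters $\geq n$. If $sv$ is $n$-repeatable, then so is every shuffle of $s$ and $v$.
\end{lem}

\begin{proof}
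We first prove the following.
\begin{itemize}
\item[$(*)$] Let $u$ be $n$-repeatable, and let $D$ be a set of positions $i$ with $u_i$ low and $u_{i+1}$ high. Then $\pi$ spells the word $u'$ obtained by exchanging $u_i$ and $u_{i+1}$ for all $i\in D$.
\end{itemize}
Let $N$ be the length of $u$, and let $\overline z$ list variables $z_k$ for the low letters $k$ of $u$. Let $\Theta(\overline z;y_0,\dots,y_{N-1})$ say that there exist $z_l$, for the high letters $l$ of $u$, such that all the sets $\pi(\M;z_k)$, with $k$ a letter of $u$, are pairwise disjoint and $\pi(y_i;z_{u_i})$ holds for all $i<N$.

Fix rationals $0<\epsilon_0<\epsilon_1<\dots<1$. For $r<\omega$, define an increasing tuple $\overline t^{\,r}\in\Q^N$ by putting $t^r_i=i+\epsilon_{2r}$ and $t^r_{i+1}=i+\epsilon_{2r+1}$ for $i\in D$, and $t^r_i=i$ at the remaining positions. Let $b_{j,r}=\langle w_{t^r_i+jN}:i<N\rangle$. For any $f:\omega\to\omega$ and any $m$, the concatenation of the $b_{j,f(j)}$ for $j<m$ is an increasing tuple from $\overline w$. As $\pi$ spells $u^{[m]}$, the set $\{\Theta(\overline z;b_{j,f(j)}):j<m\}$ is consistent. All pairs $b_{j,r}b_{j,r'}$ with $r<r'$ have the same type. So by NTP$_2$ there is
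$$\overline c\models\Theta(\overline z;b_{0,0})\wedge\Theta(\overline z;b_{0,1}).$$
Take witnesses $c_l$ for the first conjunct. Read the high letters at their indices in $\overline t^{\,0}$ and the low letters at their indices in $\overline t^{\,1}$. Since $t^0_{i+1}<t^1_i$ for $i\in D$, this spells $u'$, and $(*)$ is proved.

Now suppose $u$ is $n$-repeatable and $u'$ results from a single such exchange. Then $u^{[m]}$ is $n$-repeatable, and $(*)$ applied to it shows that $\pi$ spells $(u')^{[m]}$. So $u'$ is $n$-repeatable. Every shuffle of $s$ and $v$ is reached from $sv$ by finitely many exchanges.
\end{proof}

\begin{prop}\label{words}
If $T$ is NTP$_2$, then for every $\pi$ and $\overline w$ there is a non-crossing word which $\pi$ does not spell along $\overline w$.
\end{prop}

\begin{proof}
Suppose $\pi$ spells every non-crossing word. Call a word \emph{$n$-plain} if it has the form $v_0k_1v_1\dots k_rv_r$, where the $k_j$ are letters $<n$ and the $v_j$ are possibly empty non-crossing words in letters $\geq n$, no two of which share a letter. We show by induction on $n$ that $\pi$ spells every $n$-plain word. The case $n=0$ is our assumption.

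Let $u$ be $(n+1)$-plain. Let $s$ be its subsequence of letters $<n$, and let $v$ be the complementary subsequence. Then $v$ is non-crossing, since it is a concatenation of occurrences of $n$ and of non-crossing blocks which have disjoint alphabets and do not contain $n$. Hence every $(sv)^{[m]}$ is $n$-plain, and $sv$ is $n$-repeatable by induction. By Lemma \ref{shuffle}, $\pi$ spells $u$.

It follows that $\pi$ spells every word. Given $m$ and $n$, choose distinct indices $t_f$ for $f:m\to n$. For each $j<m$, spell on these indices the word which has the letter $f(j)$ at $t_f$. This gives tuples $c_{j,k}$ for $k<n$ such that the sets $\pi(\M;c_{j,k})$, $k<n$, are pairwise disjoint, and $w_{t_f}$ realizes $\{\pi(y;c_{j,f(j)}):j<m\}$. By compactness, $\pi$ has TP$_2$.
\end{proof}

\section{Damage and exact saturation}

\subsection{Damage}

In this section $T$ is NTP$_2$, $\theta=|T|$, and $\mu$ is a singular cardinal with $\mu^\theta=\mu$. Thus $\cf(\mu)>\theta$. Let $\Lambda$ be the tree of sequences from $\mu$ of length $<\theta^+$, so $|\Lambda|=\mu$. We write $\unlhd$ for the tree order. We order $\Lambda$ lexicographically, with each node preceding its proper extensions.

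Let $\langle w_\nu:\nu\in\Lambda\rangle$ be an indiscernible sequence of pairs $w_\nu=(a_\nu,a'_\nu)$. A set $Y$ \emph{separates} $w_\nu$ if $a_\nu\not\equiv_Ya'_\nu$. A \emph{test formula} $\sigma(x;y,y')$ is a finite conjunction of formulas $\chi(x;y)\leftrightarrow\chi(x;y')$ with $\chi\in L$.

\begin{defn}
A \emph{datum} is a quadruple $\tau=(M,d,\psi,\sigma)$, where $M$ is a model, $d$ is a finite tuple from $\M$, $\psi(x;z)$ is an $L$-formula, and $\sigma(x;y,y')$ is a test formula, with $x$ of the same length as $d$. Given a finite $Y\subseteq M$, we say $\nu\in\Lambda$ is \emph{$\tau$-damaged over $Y$} if there is $c\in M$ with $\models\psi(d;c)$ such that, for infinitely many $i<\mu$, the set $Y$ does not separate $w_{\nu\cat i}$ and
$$\psi(x;c)\vdash\neg\sigma(x;w_{\nu\cat i}).$$
\end{defn}

\begin{lem}\label{damage}
For every datum $\tau=(M,d,\psi,\sigma)$ and every $\nu_0\in\Lambda$, there are $\nu_1\unrhd\nu_0$ and a finite $Y\subseteq M$ such that no $\nu\unrhd\nu_1$ is $\tau$-damaged over $Y$.
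\end{lem}

\begin{proof}
Suppose not. Let $\pi(w;b,c)$ be the formula
$$\sigma(b;w)\wedge(\forall x)[\psi(x;c)\to\neg\sigma(x;w)].$$
Observe that
\begin{itemize}
\item[$(\dagger)$] if $\models\psi(b;c')$, then $\pi(\M;b,c)$ and $\pi(\M;b',c')$ are disjoint, for any $c$ and $b'$.
\end{itemize}
Let $C_*=\{c\in M:\ \models\psi(d;c)\}$. We prove the following by induction on the length of a non-crossing word $u$. For every $\nu\unrhd\nu_0$ and every finite $C\subseteq C_*$, the formula $\pi$ spells $u$ on nodes extending $\nu$, using parameters $(b_k,c_k)$ such that $c_k\in C_*$ and $\models\psi(b_k;c)$ for all $c\in C$. This will contradict Proposition \ref{words}.

The empty word is trivial. Otherwise, write $u=kv_1kv_2\dots kv_r$, where $k$ occurs in no $v_j$. As $u$ is non-crossing, the $v_j$ are non-crossing and no two share a letter. The formula $\bigwedge_{c\in C}\psi(x;c)$ is over $M$ and holds of $d$, so it holds of some $b_k\in M$. By assumption, some $\nu'\unrhd\nu$ is $\tau$-damaged over $b_k$. So there are $c_k\in C_*$ and $i_1<\dots<i_r$ with $\models\pi(w_{\nu'\cat i_j};b_k,c_k)$ for each $j$.

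Now apply the induction hypothesis to $v_1,\dots,v_r$ in turn. We spell $v_j$ on nodes extending $\nu'\cat i_j\cat0$, having added to $C$ the tuple $c_k$ and all the $c_l$ used for $v_1,\dots,v_{j-1}$. These nodes come after $\nu'\cat i_j$ and, if $j<r$, before $\nu'\cat i_{j+1}$. By $(\dagger)$, the sets chosen for different letters are disjoint. So we have spelled $u$.
\end{proof}

\subsection{Exact saturation}

We will use a theorem of Engelking and Kar\l owicz.

\begin{fact}\cite{EK}\label{EK}
Suppose $\kappa$ is regular and $\lambda\geq\kappa$ satisfies $\lambda^{<\kappa}=\lambda$. There is a family of $\lambda$ functions from $\lambda^+$ to $\lambda$ such that every partial function from $\lambda^+$ to $\lambda$ of size $<\kappa$ extends to a member of the family.
\end{fact}

\begin{thm}\label{main}
Suppose $T$ is NTP$_2$ and has the independence property. If $\mu$ is singular, $\mu^{|T|}=\mu$ and $2^\mu=\mu^+$, then $T$ has exact saturation at $\mu$.
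\end{thm}

\begin{proof}
Let $\varphi(x;y)$ have the independence property. In a Skolemization of $T$, choose an indiscernible sequence indexed by $\Lambda\times2$, ordered lexicographically, and write its terms as $a_\nu,a'_\nu$. We may arrange that
$$p^*(x)=\{\varphi(x;a_\nu)\wedge\neg\varphi(x;a'_\nu):\nu\in\Lambda\}$$
is consistent. Let $M_0$ be the $L$-reduct of the Skolem hull of the sequence. Then $|M_0|=\mu$, and a finite subset of $M_0$ separates only finitely many of the pairs $w_\nu=(a_\nu,a'_\nu)$. From now on we work in $L$.

\textbf{Labels.} By Fact \ref{EK}, there is a family $\mathcal F$ of $\mu$ functions from $\mu^+$ to $[\mu]^{\leq\theta}$ which contains an extension of every such partial function of size $\leq\theta$. Call $S\subseteq\mu$ \emph{thin} if $S\cap\lambda$ is nonstationary in $\lambda$ for all sufficiently large successor cardinals $\lambda<\mu$. Since $\cf(\mu)>\theta$, a union of $\theta$ thin sets is thin.

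Give each $\xi<\mu$ a \emph{label} $(f_\xi,\nu_\xi)\in\mathcal F\times\Lambda$ so that no label is used only on a thin set. To do this, list the labels in order type $\mu$. For each infinite cardinal $\kappa<\mu$, split $[\kappa,\kappa^+)$ into $\kappa$ stationary sets and give them the first $\kappa$ labels. Write $w^\xi=(a^\xi,a'^\xi)$ for the pair $w_{\nu_\xi\cat\xi}$.

\textbf{The construction.} We build an increasing continuous elementary chain $\langle M_\alpha:\alpha<\mu^+\rangle$ of models of size $\mu$. At stage $\alpha$ we are handed a $1$-type $p_\alpha(x_0)$ over a subset of $M_\alpha$ of size $<\mu$. As $2^\mu=\mu^+$, we can arrange that every $1$-type over fewer than $\mu$ parameters from the chain is handed to us at some stage.

At stage $\alpha$, list as $\langle\phi_\xi(y):\xi<\mu\rangle$ all formulas over $M_\alpha$ whose free variables are among the single variable $y$ and $\langle x_i:i<\mu\rangle$. We define an increasing continuous sequence of consistent types $\langle q_\xi:\xi\leq\mu\rangle$ over $M_\alpha$ in the variables $x_i$, with $q_0=p_\alpha$ and $|q_\xi|\leq|p_\alpha|+\theta+|\xi|$. Let $\Sigma_\xi$ be the set of at most $\theta$ formulas expressing that $a^\xi$ and $a'^\xi$ have the same type over $\{x_i:i\in f_\xi(\alpha)\}$. To obtain $q_{\xi+1}$ from $q_\xi$, do two things.
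\begin{enumerate}
\item If $q_\xi\cup\Sigma_\xi$ is consistent, add $\Sigma_\xi$. In this case $\xi$ is \emph{accepted} at stage $\alpha$, and otherwise it is \emph{rejected}.
\item Add $(\exists y)\phi_\xi(y)\to\phi_\xi(x_j)$, for a variable $x_j$ which occurs neither in the type so far nor in $\phi_\xi$.
\end{enumerate}
Let $\langle d^\alpha_i:i<\mu\rangle$ realize $q_\mu$, and put $M_{\alpha+1}=\{d^\alpha_i:i<\mu\}$. By (2), this set contains $M_\alpha$ and passes the Tarski--Vaught test. It realizes $p_\alpha$. Therefore $M=\bigcup_{\alpha<\mu^+}M_\alpha$ is $\mu$-saturated. It remains to show that $M$ omits $p^*$, so fix a finite tuple $d$ from $M$.

\textbf{Choosing a label.} We find $\nu\in\Lambda$, a set $W\subseteq\mu^+$ of size $\leq\theta$, and sets $s_\alpha\in[\mu]^{\leq\theta}$ for $\alpha\in W$, with the following properties. Here $D_\alpha=\{d^\alpha_i:i\in s_\alpha\}$.
\begin{itemize}
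\item[(a)] The tuple $d$ lies in $D_\alpha$ for some $\alpha\in W$.
\item[(b)] Suppose $\alpha\in W$ and $\tau=(M_\alpha,e,\psi,\sigma)$ is a datum with $e$ from $D_\alpha$. Then there is a finite $Y_\tau\subseteq M_\alpha$ over which $\nu$ is not $\tau$-damaged. Moreover, either $Y_\tau\subseteq M_0$, or $Y_\tau\subseteq D_\beta$ for some $\beta\in W\cap\alpha$.
\end{itemize}
Start by satisfying (a), with $\nu$ empty, and proceed in $\omega$ rounds. In each round, go through the at most $\theta$ data which currently fall under (b). For each, use Lemma \ref{damage} to extend $\nu$ and to choose $Y_\tau$. If $Y_\tau\not\subseteq M_0$, then $Y_\tau\subseteq M_{\beta+1}$ for some $\beta<\alpha$; put $\beta$ in $W$ and enlarge $s_\beta$ so that $Y_\tau\subseteq D_\beta$. Take unions at limits. The length of $\nu$ stays below $\theta^+$, and later extensions of $\nu$ preserve what Lemma \ref{damage} has achieved.

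Choose $f\in\mathcal F$ with $f(\alpha)=s_\alpha$ for all $\alpha\in W$, and let $S$ be the set of $\xi$ with label $(f,\nu)$. If $\xi\in S$ is accepted at a stage $\alpha\in W$, then $D_\alpha$ does not separate $w^\xi$.

\medskip
\noindent\textbf{Claim.} For each $\alpha\in W$, the set $R_\alpha$ of $\xi\in S$ rejected at stage $\alpha$ is thin.

\medskip
\noindent\emph{Proof of claim.} We argue by induction on $\alpha$. Consider the at most $\theta$ sets $Y_\tau$ chosen for $\alpha$ in (b). Each separates $w^\xi$ for only a thin set of $\xi\in S$, either by the choice of $M_0$ or by the induction hypothesis. Suppose $R_\alpha$ is not thin. Then there are a successor cardinal $\lambda<\mu$ above $|p_\alpha|+\theta$ and a stationary set $R\subseteq R_\alpha\cap\lambda$ of limit ordinals such that no $Y_\tau$ separates any $w^\xi$ with $\xi\in R$.

For each $\xi\in R$, there are $\zeta<\xi$, a finite $\Gamma\subseteq q_\zeta$, a finite tuple $\overline\imath$ from $s_\alpha$, and a test formula $\sigma$ with
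$$\Gamma\vdash\neg\sigma(x_{\overline\imath};w^\xi).$$
By Fodor's lemma, $\zeta$ is constant on a stationary subset of $R$. Since $|q_\zeta|+\theta<\lambda$, we may assume that $\Gamma$, $\overline\imath$ and $\sigma$ are constant there as well. Let $\psi(x_{\overline\imath};c)$ be the result of existentially quantifying the other variables in $\bigwedge\Gamma$. Then $c\in M_\alpha$ and $\models\psi(d^\alpha_{\overline\imath};c)$. For $\tau=(M_\alpha,d^\alpha_{\overline\imath},\psi,\sigma)$, we have shown that $\nu$ is $\tau$-damaged over $Y_\tau$. This contradicts (b) and proves the claim.

\medskip
Take $\alpha$ as in (a). As $S$ is not thin, some $\xi\in S$ is accepted at stage $\alpha$. Then $a^\xi\equiv_da'^\xi$, so $d$ does not realize $p^*$. Since $p^*$ has $\mu$ parameters, $M$ is not $\mu^+$-saturated.
\end{proof}

\begin{cor}
Suppose $T$ is NTP$_2$ and $\mu$ is singular, with $\mu^{|T|}=\mu$ and $2^\mu=\mu^+$. Then $T$ has exact saturation at $\mu$ if and only if $T$ is not distal.
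\end{cor}

\begin{proof}
For NIP theories this is \cite[Theorem 4.10]{KSS}. A theory with the independence property is not distal, and Theorem \ref{main} applies to it.
\end{proof}

\begin{rem}
Let $\mu$ be a singular strong limit cardinal above a strongly compact cardinal, with $\cf(\mu)>|T|$. By theorems of Solovay, $2^\mu=\mu^+$ and $\square_\mu$ fails. So Theorem \ref{main} applies to every such $\mu$, while \cite[Theorem 3.9]{KRS} applies to none.
\end{rem}

\section{Simple theories}

\subsection{A type of rank one}

In this section $T$ is simple, $\mu>|T|$ is arbitrary, and \emph{small} means of size $<\mu$. We use the forking calculus freely, together with the independence theorem in the following form.

\begin{fact}\cite{KP}\label{IT}
Suppose the sets $B_j$ are independent over $X$, the tuples $b_j$ all have the same Lascar strong type over $X$, and $b_j\ind_XB_j$ for each $j$. Then there is $b$ with $b\equiv_{XB_j}b_j$ for all $j$ and $b\ind_X\bigcup_jB_j$. If $X$ is a model, it suffices that the $b_j$ have the same type over $X$.
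\end{fact}

Start with a non-algebraic $1$-type and pass repeatedly to non-algebraic forking extensions, adding finitely many parameters each time and taking unions at limits. By local character this stops after fewer than $|T|^+$ steps. Take a nonforking extension of the result to a model of size $|T|$. Naming that model by constants does not affect exact saturation at $\mu$. So we may assume that $\emptyset$ is a model, and that $P\in S_1(\emptyset)$ is a non-algebraic type all of whose forking extensions are algebraic.

For $B\subseteq A$, write $A\ind_BP$ if $A\ind_B\overline e$ for every finite tuple $\overline e$ of realizations of $P$. In that case, every realization of $P$ in $A$ lies in $\acl(B)$. Call $A$ \emph{$P$-saturated} if it realizes every $1$-type extending $P$ over a small subset of $A$.

\begin{lem}\label{orth}
Suppose $A$ is $P$-saturated. Every $1$-type over a small subset of $A$ extends to a type $p$ over a small subset of $A$ such that $Ad\ind_AP$ for every $d\models p$.
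\end{lem}

\begin{proof}
By local character, after adding at most $|T|$ parameters we reach a type $p\in S(C)$, with $C\subseteq A$ small, no extension of which over $A$ forks over $C$. Let $d\models p$ and let $\overline e$ be a finite tuple of realizations of $P$. Suppose that $\phi(x;\overline c,\overline e)\in\tp(d/A\overline e)$ forks over $C$, with $\overline c\in A$. Realize $\tp(\overline e/C\overline c)$ by $\overline e'\in A$, one coordinate at a time. Then $p\cup\{\phi(x;\overline c,\overline e')\}$ is consistent and forks over $C$, a contradiction. So $d\ind_CA\overline e$.
\end{proof}

\begin{prop}\label{stationary}
If $P$ is stationary, then $T$ has exact saturation at $\mu$.
\end{prop}

\begin{proof}
Let $I$ be a set of $\mu$ realizations of $P$. Every algebraically closed $A\supseteq I$ is $P$-saturated. Indeed, $P$ has only one non-algebraic extension to a small set $C$, and any element of $I\setminus\acl(C)$ realizes it. Starting from $\acl(I)$, repeatedly adjoin realizations given by Lemma \ref{orth} and take algebraic closures. By transitivity and finite character, we obtain a $\mu$-saturated model $M\supseteq I$ with $M\ind_IP$. It omits $P(x)\cup\{x\neq c:c\in\acl(I)\}$.
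\end{proof}

\subsection{Symmetric constructions}

Assume now that $P$ is not stationary. Choose $\varphi(x;b)$ so that neither $P\cup\{\varphi(x;b)\}$ nor $P\cup\{\neg\varphi(x;b)\}$ forks over $\emptyset$. Let $\langle a_{i,s}:(i,s)\in\mu\times\Q\rangle$ be a Morley sequence in $\tp(b)$, ordered lexicographically. By Fact \ref{IT}, the type
$$p^*(x)=P(x)\cup\{\varphi(x;a_{i,0})\wedge\neg\varphi(x;a_{i,1}):i<\mu\}$$
is consistent.

Let $G$ be the group of sequences $g=\langle g_i:i<\mu\rangle$ from $\mathrm{Aut}(\Q,<)$ with all but finitely many $g_i$ trivial. It acts on $\mu\times\Q$ by $g(i,s)=(i,g_i(s))$. For $u\subseteq\mu$, let
$$G^u=\{g:g_i\text{ is trivial for }i\notin u\},\qquad G_u=\{g:g_i\text{ fixes }0\text{ and }1\text{ for }i\in u\}.$$

\begin{defn}
A \emph{symmetric construction} consists of a well-ordered set $N\supseteq\mu\times\Q$ with an action of $G$ extending the one above, tuples $d_n$ for $n\in N$, and sets $E_n\subseteq N$, subject to the following conditions. We write $d_X$ for $\{d_n:n\in X\}$.
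\begin{enumerate}
\item We have $d_{(i,s)}=a_{i,s}$ and $E_{(i,s)}=\emptyset$. For each $g\in G$, the map $d_n\mapsto d_{gn}$ is elementary.
\item Each $E_n$ has size $\leq|T|$ and consists of points preceding $n$. Moreover $E_{gn}=gE_n$ and $d_n\ind_{d_{E_n}}d_{<n}$.
\item Each orbit outside $\mu\times\Q$ has one distinguished point $n$, whose stabilizer is $G_{u(n)}$ for some $u(n)\subseteq\mu$. Either $n$ is \emph{tame}, meaning that $u(n)$ is small, $E_n=\emptyset$ and $d_n\models P$, or $n$ is \emph{wild}, meaning that $u(n)=\mu$.
\item The \emph{core} $N_0$ consists of the distinguished points and the points $(i,0)$, $(i,1)$. If $n\in N_0$, then $E_n\subseteq N_0$.
\end{enumerate}
We call $X\subseteq N$ \emph{closed} if $E_n\subseteq X$ for all $n\in X$.
\end{defn}

The action need not preserve the well-ordering. Note that $G_\mu$ fixes $N_0$ pointwise, and that every small subset of $N_0$ lies in a small closed subset of $N_0$. If $X$ and $Y$ are closed, then
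\begin{itemize}
\item[$(\ddagger)$] $d_X\ind_{d_{X\cap Y}}d_Y$.
\end{itemize}
This follows by induction along the well-ordering, using (2), transitivity and base monotonicity. For a type $p$ over a subset of $d_N$, we write $gp$ for its image under the elementary map in (1).

\begin{lem}\label{orbit}
Let $C\subseteq N_0$ be closed, and let $u=\{i:(i,0)\in C\text{ or }(i,1)\in C\}$. If $p\in S(d_C)$ does not fork over $\emptyset$, then $\bigcup_{g\in G_u}gp$ is consistent and does not fork over $\emptyset$.
\end{lem}

\begin{proof}
The coordinates in $u$ of an element of $G_u$ act trivially on $C$. By finite character, it therefore suffices to treat $\bigcup_{g\in G^v}gp$ for finite $v\subseteq\mu\setminus u$. We induct on $|v|$. Suppose the statement holds for $v$, and let $i\notin u\cup v$. Put $X=G^vC$, a closed set. Let $q\in S(d_X)$ extend $\bigcup_{g\in G^v}gp$ and not fork over $\emptyset$. Let $X^0$ be the set of points of $X$ fixed by $G^{\{i\}}$.

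For each pair $t=(s,s')$ of rationals with $s<s'$, choose $g^t\in G^{\{i\}}$ whose $i$th coordinate sends $(0,1)$ to $t$. The restriction of $g^t$ to $X$ depends only on $t$. So it is enough to show that $\bigcup_tg^tq$ does not fork over $\emptyset$.

Since $i\notin u$, a point of $X\setminus X^0$ has the form $hn$, where $h\in G^v$ and $n$ is a distinguished point with $i\in u(n)$. By the description of stabilizers in (3), the closed sets $g^tX$ pairwise intersect exactly in $X^0$. By $(\ddagger)$, the sets $d_{g^tX}$ are independent over $d_{X^0}$.

Enumerate each $d_{g^tX}$ by $X$. If $t_0,t_1,\dots$ are pairs, each lying entirely to the left of the next, then the tuples $d_{g^{t_k}X}$ form an indiscernible sequence over $d_{X^0}$, by (1). Any two pairs lie to the left of a common third. So all the $d_{g^tX}$ have the same Lascar strong type over $d_{X^0}$. Hence we may choose realizations $b_t\models g^tq$ which all have the same Lascar strong type over $d_{X^0}$. By Fact \ref{IT}, $\bigcup_tg^tq$ is consistent and does not fork over $d_{X^0}$. Its restriction to $d_{X^0}$ is that of $q$, so we conclude by transitivity.
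\end{proof}

\begin{lem}\label{extend}
Let $p$ be a complete $1$-type over a small subset of $d_{N_0}$. The construction can be extended by one orbit whose distinguished point $n$ is wild and satisfies $d_n\models p$. If $p$ is a non-algebraic extension of $P$, we may instead take $n$ to be tame.
\end{lem}

\begin{proof}
Passing to a nonforking extension, we may assume $p\in S(d_C)$ with $C\subseteq N_0$ small and closed. For a wild point, let $u=\mu$, and choose $E\subseteq C$ of size $\leq|T|$ so that $p$ does not fork over $d_E$. For a tame point, let $u$ be the small set of Lemma \ref{orbit}, and let $E=\emptyset$. In both cases $G_u$ fixes $E$ pointwise, and $r=\bigcup_{g\in G_u}gp$ does not fork over $d_E$. For a coset $n=gG_u$, put $r_n=gr$ and $E_n=gE$.

Let $Z$ be the set of complete types over $d_N$, in variables $\langle x_n:n\in G/G_u\rangle$, which say that for each $n$,
$$x_n\models r_n\qquad\text{and}\qquad x_n\ind_{d_{E_n}}d_N\cup\{x_m:m\neq n\}.$$
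Choosing the $x_n$ successively, by nonforking extension, shows that $Z$ is nonempty. Since $r_n$ determines the type of $x_n$ over $d_{E_n}$, symmetry shows that the independence condition is expressed by omitting a fixed set of formulas. So $Z$ is compact.

The group $G$ acts on $Z$ by its action on the indices of variables and parameters. In the topology of pointwise convergence, each formula is fixed by an open subgroup of $G^{\{i\}}\cong\mathrm{Aut}(\Q,<)$, so this subgroup acts continuously. By Pestov's theorem \cite{Pe}, every continuous action of $\mathrm{Aut}(\Q,<)$ on a nonempty compact Hausdorff space has a fixed point. The groups $G^{\{i\}}$ commute, so, treating them one at a time, any finitely many of them have a common fixed point in $Z$. By compactness, $G$ has a fixed point in $Z$.

Let $\langle d_n:n\in G/G_u\rangle$ realize this fixed type. Add $G/G_u$ at the top of $N$, well-ordered arbitrarily, with the identity coset as its distinguished point.
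\end{proof}

\subsection{Exact saturation in ZFC}

\begin{thm}\label{simple}
If $T$ is simple, then $T$ has exact saturation at every cardinal $\mu>|T|$.
\end{thm}

\begin{proof}
By Proposition \ref{stationary}, we may assume $P$ is not stationary. Given a symmetric construction, let $A=d_{N_0}$, and let $B$ consist of the $a_{i,0}$, the $a_{i,1}$, and the $d_n$ with $n$ tame. We begin with $N=\mu\times\Q$, where $A=B$, and extend so as to maintain $A\ind_BP$. This condition is preserved by the following operations.
\begin{enumerate}
\item Adding a tame point. This adds a realization of $P$ to both $A$ and $B$, so base monotonicity applies.
\item Adding a wild point $n$ with $Ad_n\ind_AP$, by transitivity. This covers the case $d_n\in\acl(A)$.
\item Taking increasing unions, by finite character and base monotonicity, as $B$ grows only by realizations of $P$.
\end{enumerate}
By Lemma \ref{extend}, iterating (1) and the algebraic case of (2) makes $A$ $P$-saturated. Lemmas \ref{orth} and \ref{extend} then allow us to realize any given $1$-type over a small subset of $A$ by a step of kind (2). Iterating this, we reach a construction in which $A$ is a $\mu$-saturated model.

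Suppose $e\in A$ realizes $P$. As $A\ind_BP$, the element $e$ is algebraic over a finite tuple $\overline c$ from $B$. Only a small set of the groups $G^{\{i\}}$ can move the indices of $\overline c$, so choose $i$ for which $G^{\{i\}}$ fixes them. Then $\langle a_{i,s}:s\in\Q\rangle$ is indiscernible over $\overline c$, hence over $\acl(\overline c)$. In particular $a_{i,0}\equiv_ea_{i,1}$. So $A$ omits $p^*$ and is not $\mu^+$-saturated.
\end{proof}

\section{Unshreddable theories}

A formula \emph{shreds} over $Y$ if there is a $Y$-indiscernible sequence of length $(|T|+|Y|)^+$, no end segment of which is indiscernible over $Y$ together with a realization of the formula. The theory $T$ is \emph{unshreddable} if the invariant $\ksh(T)$ of \cite[Definition 2.1]{KRS} is not $\infty$. We need only the following properties.

\begin{fact}\cite[Lemmas 2.3 and 2.7, Corollary 2.9, Proposition 2.10, Theorem 3.6]{KRS}\label{shred}
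In the definition of shredding, any regular length $\lambda>|T|+|Y|$ may be used. A formula which shreds over $Y$ shreds over every subset of $Y$. If $T$ is unshreddable, then $\kappa=\ksh(T)$ is regular, and there is no consistent set $\{\phi_i(x;c_i):i<\kappa\}$ in which each $\phi_i(x;c_i)$ shreds over $c_{<i}$.
\end{fact}

The next lemma isolates the argument of \cite[Lemmas 3.4 and 3.5]{KRS}.

\begin{lem}\label{tail}
Suppose $\kappa=\ksh(T)<\infty$ and $p$ is a partial $1$-type over $A$. There are $E\subseteq A$ and a partial type $p'\supseteq p$ over $A$, with $|E|<\kappa$ and $|p'\setminus p|<\kappa$, which have the following property. Let $q\supseteq p'$ be a partial type over $A$, let $Y\supseteq E$, and let $J$ be a $Y$-indiscernible sequence of regular length $\lambda>|q|+|Y|+|T|$. Then some end segment of $J$ is indiscernible over $Yd$ for some $d\models q$.
\end{lem}

\begin{proof}
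As long as possible, add to $p$ a formula over $A$ which is consistent with the type so far and shreds over the parameters of the formulas added before it. By Fact \ref{shred}, this stops after fewer than $\kappa$ steps. Let $p'$ be the result, and let $E$ be the set of parameters of the added formulas. No finite conjunction from $q$ shreds over $E$, so none shreds over $Y$. Each such conjunction therefore has a realization which, together with $Y$, leaves an end segment of $J$ indiscernible. Since $|q|<\lambda$, a single end segment works for all of them, and compactness applies.
\end{proof}

\begin{thm}\label{unshred}
Suppose $T$ has the independence property and $\kappa=\ksh(T)<\infty$. Let $\mu>|T|$ be singular with $2^\mu=\mu^+$. If either $\kappa=\aleph_0$ or $\mu=\aleph_\mu=\mu^{<\kappa}$, then $T$ has exact saturation at $\mu$.
\end{thm}

\begin{proof}
Fix an indiscernible sequence $\langle a_i:i<\mu\rangle$ and a formula $\varphi$ such that
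$$p^*(x)=\{\varphi(x;a_i):i\text{ even}\}\cup\{\neg\varphi(x;a_i):i\text{ odd}\}$$
is consistent. Put $d_\alpha=a_\alpha$ for $\alpha<\mu$. For $\mu\leq\alpha<\mu^+$, we choose $d_\alpha$ realizing a prescribed $1$-type $p_\alpha$ over fewer than $\mu$ parameters from $A_\alpha=d_{<\alpha}$. As $2^\mu=\mu^+$, we can arrange that the union $M$ is a $\mu$-saturated model. Let $E_\alpha$ and $p'_\alpha$ be given by Lemma \ref{tail} for $p_\alpha$ and $A_\alpha$. We describe how to choose $d_\alpha$ so that $M$ omits $p^*$.

\textbf{Case 1}: $\kappa=\aleph_0$. Call $J\subseteq\mu$ \emph{paired} if $2i\in J\iff2i+1\in J$ for all $i$. We maintain that for each finite $Y\subseteq A_\alpha$ and each infinite $\lambda<\mu$, there is a paired $J$ of size $\lambda$ such that $\langle a_i:i\in J\rangle$ is $Y$-indiscernible. This holds for $\alpha=\mu$, is preserved at limits, and implies that $p^*$ is omitted.

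List the finite subsets of $A_\alpha$ as $\langle Y_\xi:\xi<\mu\rangle$, each appearing cofinally often. Build an increasing continuous sequence of types $q_\xi\supseteq p'_\alpha$ over $A_\alpha$, with $|q_\xi|\leq|p'_\alpha|+|T|+|\xi|$, as follows. Given $q_\xi$, take a regular $\lambda<\mu$ above this bound, and a paired set of order type $\lambda$ which indexes a sequence indiscernible over the finite set $Y_\xi E_\alpha$. By Lemma \ref{tail}, it has a paired subset $J$ of size $|\xi|+\aleph_0$ such that $q_\xi$ is consistent with the statement that $\langle a_i:i\in J\rangle$ is indiscernible over $Y_\xi x$. Add this statement to get $q_{\xi+1}$. Any realization of $\bigcup_\xi q_\xi$ can serve as $d_\alpha$.

\textbf{Case 2}: $\kappa>\aleph_0$ and $\mu=\aleph_\mu=\mu^{<\kappa}$. Then $\kappa\leq\cf(\mu)$. By Fact \ref{EK}, there is a family $\mathcal F$ of $\mu$ functions $f$ on $\mu^+$, with $f(\alpha)\in[\alpha]^{<\kappa}$, such that for every $X\in[\mu^+]^{<\kappa}$ some $f\in\mathcal F$ has $f(\alpha)=X\cap\alpha$ for all $\alpha\in X$. There are $\mu$ infinite cardinals $\lambda<\mu$. So we may assign to each a function $f_\lambda\in\mathcal F$, using every member of $\mathcal F$ cofinally often. Let $J_\lambda=\langle a_i:\lambda\leq i<\lambda^+\rangle$.

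At stage $\alpha$, start from $p'_\alpha$ and go through the cardinals $\lambda<\mu$ with $\lambda\geq|p'_\alpha|+|T|+\kappa$, in increasing order. Let $Y=\{d_\beta:\beta\in f_\lambda(\alpha)\}$. If $E_\alpha\subseteq Y$ and some end segment of $J_\lambda$ is $Y$-indiscernible, add the statement that a suitable end segment of $J_\lambda$ is indiscernible over $Yx$. Lemma \ref{tail} allows this, because the type built before reaching $\lambda$ has size at most $\lambda$. Let $d_\alpha$ realize the resulting type.

Given a finite tuple $d$ from $M$, choose $X\in[\mu^+]^{<\kappa}$ such that $d$ lies in $d_X$ and $E_\alpha\subseteq d_{X\cap\alpha}$ for all $\alpha\in X\setminus\mu$. Choose $\lambda$ so that $f_\lambda(\alpha)=X\cap\alpha$ for all $\alpha\in X$, and so that $\lambda\geq|T|+\kappa$ and $\lambda\geq|p'_\alpha|$ for all $\alpha\in X\setminus\mu$. Some end segment of $J_\lambda$ is indiscernible over $d_{X\cap\mu}$. By induction on $\alpha\in X$, using the regularity of $\lambda^+$ at limits, some end segment is indiscernible over $d_{X\cap(\alpha+1)}$. Hence some end segment is indiscernible over $d$, and $d$ does not realize $p^*$.
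\end{proof}

We have removed the hypothesis $2^\mu=\mu^+$ only for simple theories. We do not know whether square can be removed for unshreddable theories outside the cases covered by Theorems \ref{main}, \ref{simple} and \ref{unshred}. Also, Theorem \ref{main} leaves \cite[Question 3.10]{KRS} open when $\cf(\mu)>|T|$ but $\mu^{|T|}=\mu^+$, which can happen only if $\mu$ is not a strong limit. A positive answer to the following question would settle all of these cases and more.

\begin{quest}
Suppose $T$ has the independence property and is either unshreddable or NTP$_2$. Is it provable in ZFC that $T$ has exact saturation at every singular $\mu>|T|$?
\end{quest}

\end{document}
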